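# A direct proof of Lambert's theorem in constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albouy and Zhao proved that Lambert's theorem holds unchanged on the sphere and in hyperbolic space, and that the Hooke problem has a similar property in every constant curvature. We give short proofs starting from the equations of motion. In the curved Kepler problem the elapsed time is a difference of two elementary integrals. In the Hooke problem it is a root of one explicit equation. In both cases Lambert's data leave only countably many values for the time, so it is constant under continuous changes of the arc.

## 1. Statement and previous work

Let $M$ be a sphere, a Euclidean space or a hyperbolic space, of dimension at least 2. After scaling, its curvature is $\kappa=1,0,-1$ respectively. In these three cases put
$$\operatorname{sn} r=\sin r,\ r,\ \sinh r,\qquad \operatorname{cs} r=\cos r,\ 1,\ \cosh r,$$
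so that $\operatorname{cs}^2r+\kappa\operatorname{sn}^2r=1$.

Fix a centre $O$, let $r$ be the distance to $O$, and fix a real number $m\neq0$. A particle with velocity $v$ moves under the force $\nabla U$, with energy $H=\frac12|v|^2-U$, where
$$U=m\,\frac{\operatorname{cs} r}{\operatorname{sn} r}\quad\text{(Kepler)},\qquad\qquad U=-\frac m2\,\frac{\operatorname{sn}^2 r}{\operatorname{cs}^2 r}\quad\text{(Hooke)}.$$
The spherical Kepler problem is posed on the whole sphere, with singularities at $O$ and its antipode. Collision orbits may be continued by the usual bounce, along the same ray and with the same energy. The spherical Hooke problem is posed on the hemisphere $r<\pi/2$.

An *arc* is a motion restricted to a time interval $[0,T]$. Call its ends $A$ and $B$, and let $A'$ be the reflection of $A$ in the point $O$. Put
$$R=r_A+r_B,\qquad \ell=\operatorname{dist}(A,B),\qquad \ell'=\operatorname{dist}(A',B).$$

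**Theorem.**

1. *In the Kepler problem, the elapsed times of all arcs with given $(H,\ell,R)$ form an at most countable set.*
2. *In the Hooke problem, the elapsed times of all arcs with given $(H,\ell,\ell')\ne(0,0,0)$ form an at most countable set.*

*Consequently, in either problem, $T$ does not vary when an arc is changed continuously with these three data fixed.*

The last sentence follows from the intermediate value theorem: a continuous real function on an interval that takes only countably many values is constant. The triple excluded in part 2 describes only the particle resting at $O$. There $T$ is arbitrary, so every version of the theorem must exclude it, at least tacitly.

### Previous work

The flat Kepler case is Lambert's theorem [7]. Albouy [1] reviews its many proofs. The curved Kepler problems go back to Serret [8] and Killing [6]. The constancy of $T$ in the two curved Kepler problems and the three Hooke problems is the main result of Albouy and Zhao [2, Theorems 2.3 and 3.5–3.8]; see also the survey [10].

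Theirs is the only proof I know in non-zero curvature. It has five stages:

- Hamilton's variation formula reduces the problem to finding "Lambert vector fields". This reduction is stated for smooth families of arcs satisfying a non-degeneracy condition.
- Such fields are found for the flat problems.
- A general theorem transports them through Appell's central projection.
- A separate argument extends the spherical Kepler case beyond the hemisphere reached by the projection.
- The invariants of the transported fields are computed.

### What is new

The proof below uses none of these stages, and does not assume the flat theorem. In particular, the general transport theorem [2, Theorem 3.1] is neither needed nor reproved. The curved Kepler case needs only Binet's equation, one elementary integral and the law of cosines. The Hooke case needs only a linear differential equation and the law of cosines.

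The argument requires no smoothness of the family and no non-degeneracy. It also gives explicit relations between $T$ and Lambert's data, which [2] does not provide: (4)–(8) for Kepler and (11) for Hooke.

Several ingredients are known, although all are derived below. Computing $T$ as a multivalued function of the data is the plan of Lagrange's flat proof (see [1, 9]), and half-angle variables like ours appear in Gauss [5]. Binet's equation in constant curvature can be found in [3]. Zhao [9] used a complex partial fraction decomposition, of the kind behind (4), to compute the period of a closed spherical orbit. The sinusoidal solutions of the curved oscillator appear in [4].

### Polar coordinates

A motion under a central force stays in a complete totally geodesic surface through $O$. We may therefore assume $\dim M=2$. In polar coordinates the metric is $dr^2+\operatorname{sn}^2r\,d\varphi^2$, and the equations of motion are
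$$\operatorname{sn}^2r\;\dot\varphi=C\ \text{ (a constant)},\qquad \ddot r=\operatorname{sn} r\operatorname{cs} r\;\dot\varphi^2+\frac{dU}{dr}. \tag{1}$$

## 2. The Kepler problem on the sphere and in hyperbolic space

Let $\kappa=\pm1$. Let $k$ be either root of $k^2=-\kappa$, so that $k=\pm i$ on the sphere and $k=\pm1$ in hyperbolic space. With $u=\operatorname{cs} r/\operatorname{sn} r$ we have
$$e^{-kr}=\operatorname{cs} r-k\operatorname{sn} r,\qquad u^2-k^2=\frac1{\operatorname{sn}^2r}=-\frac{du}{dr}.$$

First consider an arc with $C\neq0$. After a reflection and a rotation, $C>0$ and $\varphi$ increases from $-\theta$ to $\theta$. The number $\theta>0$ may be arbitrarily large.

**Step 1: the orbit.** Primes denote $d/d\varphi$. By (1), $Cu'=-\dot r$ and $Cu''=-Cu+m/C$. This is Binet's equation. Hence, for some real $a$ and $b$,
$$Cu=\frac mC+a\cos\varphi+b\sin\varphi,$$
$$2H=C^2(u'^2+u^2-k^2)-2mu=a^2+b^2-\frac{m^2}{C^2}-k^2C^2 .$$
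Put $p=m/C-kC$ and
$$f(\varphi)=C(u-k)=\frac{Ce^{-kr}}{\operatorname{sn} r}=p+a\cos\varphi+b\sin\varphi. \tag{2}$$
This function does not vanish on $[-\theta,\theta]$. The key point is that
$$\lambda^2:=a^2+b^2-p^2=2(H+mk)$$
depends on the arc only through $H$. With $g=a+p\cos\varphi$, direct expansion gives
$$f(\varphi)+f(-\varphi)=2(g\cos\varphi-g'\sin\varphi),\qquad f(\varphi)f(-\varphi)=g^2-\lambda^2\sin^2\varphi. \tag{3}$$

**Step 2: the time.** Let $\tau_k=\int_0^T(u+k)\,dt$. Then
$$T=\frac{\tau_k-\tau_{-k}}{2k}. \tag{4}$$
Since $\dot\varphi=C(u^2-k^2)$, we have $(u+k)\,dt=d\varphi/f$. Pairing $\varphi$ with $-\varphi$ and using (3),
$$\tau_k=\int_{-\theta}^{\theta}\frac{d\varphi}{f}=\int_0^\theta\frac{2(g\cos\varphi-g'\sin\varphi)}{g^2-\lambda^2\sin^2\varphi}\,d\varphi .$$
The last integrand has the primitive $\frac1\lambda\log\frac{g+\lambda\sin\varphi}{g-\lambda\sin\varphi}$, or $2\sin\varphi/g$ if $\lambda=0$.

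Put $\rho=\sqrt{\operatorname{sn} r_A\operatorname{sn} r_B}$ and define three real numbers, independent of $k$:
$$P=\rho\cos\theta,\qquad Q=\frac\rho C\sin\theta,\qquad N=\frac\rho C\Big(a+\frac mC\cos\theta\Big).$$
Then $\rho\,g(\theta)/C=N-kP$. So, for some branch of the logarithm,
$$\tau_k=\frac1\lambda\log\frac{N-kP+\lambda Q}{N-kP-\lambda Q},\qquad\text{or}\qquad \tau_k=\frac{2Q}{N-kP}\ \text{ if }\lambda=0. \tag{5}$$

**Step 3: the data leave at most eight triples $(P,N,Q)$.** The law of cosines reads
$$\operatorname{cs}\ell=\operatorname{cs} r_A\operatorname{cs} r_B+\kappa\rho^2\cos2\theta=\operatorname{cs} R+2\kappa P^2. \tag{6}$$
This leaves at most two values of $P$.

By (2), $f(\theta)f(-\theta)=C^2e^{-kR}/\rho^2$. The second identity in (3) therefore gives
$$e^{-kR}=(N-kP)^2-2(H+mk)Q^2 .$$
This holds for both signs of $k$. Adding and subtracting the two equations gives
$$\operatorname{cs} R=N^2-\kappa P^2-2HQ^2, \tag{7}$$
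$$\operatorname{sn} R=2NP+2mQ^2. \tag{8}$$
Eliminating $Q^2$, we get
$$mN^2+2HPN-\kappa mP^2=m\operatorname{cs} R+H\operatorname{sn} R .$$
Since $m\ne0$, each $P$ leaves at most two values of $N$. Then (8) leaves at most two values of $Q$.

By (5), each triple allows only countably many values of $\tau_k$ and $\tau_{-k}$. By (4), it allows only countably many values of $T$.

**Radial arcs.** If $C=0$, then $\ell=|r_A-r_B|$, so the data determine $r_A$ and $r_B$ up to order. The energy then determines the motion $r(t)$ up to its initial direction, which leaves at most four motions. As $\ddot r=-m/\operatorname{sn}^2r$ has constant sign, each of them takes the value $r_B$ at most twice on any interval free of collisions. Collisions are isolated, so again there are only countably many values of $T$.

This proves part 1 for $\kappa=\pm1$. ∎

We never divided by $\sin\theta$, $\cos\theta$, $\operatorname{cs} r$ or $\operatorname{sn}\ell$. Thus the proof covers closed arcs, arcs with several revolutions, arcs with antipodal ends and arcs crossing the equator.

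## 3. The Hooke problem in all three geometries

Let $\kappa\in\{1,0,-1\}$, and put
$$x=\operatorname{sn} r\,(\cos\varphi,\sin\varphi)\in\mathbb R^2,\qquad \omega^2=m+2\kappa H=\kappa|v|^2+\frac m{\operatorname{cs}^2r}.$$
The constant $\omega^2$ may have either sign or vanish. Since $\det(x,\dot x)=C$ is constant, $\ddot x$ is radial. By (1), its radial component is
$$\frac{d^2}{dt^2}\operatorname{sn} r-\operatorname{sn} r\;\dot\varphi^2=-\Big(\kappa|v|^2+\frac m{\operatorname{cs}^2r}\Big)\operatorname{sn} r .$$
Hence $\ddot x=-\omega^2x$. By continuity this also holds when the particle passes through $O$. Therefore
$$x_B=c\,x_A+s\,\dot x_A,\qquad c=\cos\omega T,\qquad s=\frac{\sin\omega T}{\omega}, \tag{9}$$
with $s=T$ if $\omega=0$. Also $|\dot x|^2=\operatorname{cs}^2r\,|v|^2+\kappa C^2$, which rearranges to
$$2H=|\dot x|^2+\omega^2|x|^2-\kappa C^2. \tag{10}$$

Evaluate (10) at $A$ and multiply by $s^2$. By (9),
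$$s\dot x_A=x_B-cx_A,\qquad \omega^2s^2=1-c^2,\qquad sC=\det(x_A,x_B).$$
Substituting these, we obtain
$$2H\,\frac{\sin^2\omega T}{\omega^2}+2\Pi\cos\omega T=\Sigma+\kappa\Pi^2, \tag{11}$$
where
$$\Pi=x_A\cdot x_B,\qquad \Sigma=|x_A|^2+|x_B|^2-\kappa|x_A|^2|x_B|^2 .$$

The distances $\ell$ and $\ell'$ determine $\Pi$ and $\Sigma$. Indeed, if $\kappa=0$, then $\ell^2=\Sigma-2\Pi$ and $\ell'^2=\Sigma+2\Pi$. If $\kappa=\pm1$, then $\operatorname{cs} r_A\operatorname{cs} r_B=\sqrt{1-\kappa\Sigma}$, and the law of cosines gives
$$\operatorname{cs}\ell=\sqrt{1-\kappa\Sigma}+\kappa\Pi,\qquad \operatorname{cs}\ell'=\sqrt{1-\kappa\Sigma}-\kappa\Pi .$$

Thus (11) is an equation for $T$ whose coefficients depend only on $(H,\ell,\ell')$. Its left side is an entire function of $T$, so the solutions form a discrete set unless that function is constant.

- If $\omega=0$, then $H\neq0$ because $m\ne0$. The left side is $2HT^2+2\Pi$, which is not constant.
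- If $\omega\ne0$, the left side is $2H(1-c^2)/\omega^2+2\Pi c$, which is constant only when $H=\Pi=0$. In that case (11) gives $0=\Sigma=|x_A|^2+\operatorname{cs}^2r_A\,|x_B|^2$. So $A=B=O$, and the data are the excluded triple.

This proves part 2. ∎

Sections 2 and 3 together prove Theorems 2.3 and 3.5–3.8 of [2].

## 4. Complements

### 4.1. The classical flat Kepler case

For completeness, we recover Lambert's own theorem from the same computation. Radial arcs are treated as before. For $C\neq0$, take $\kappa=k=0$ in Section 2, so that $f=C/r$ and $p=m/C$.

Formulas (2), (3), (5) and (7) remain valid. Formula (8) is now the first identity in (3), evaluated at $\theta$ and multiplied by $\rho^2/C$. Formula (6) is replaced by $\ell^2=R^2-4P^2$. So there are again at most eight triples $(P,N,Q)$, and only (4) needs a substitute.

Put $h=p+a\cos\varphi$ and $F=f(\varphi)f(-\varphi)=h^2-b^2\sin^2\varphi$. Differentiation shows that
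$$\frac C{f(\varphi)^2}+\frac C{f(-\varphi)^2}=\frac{2C(h^2+b^2\sin^2\varphi)}{F^2}=\Big(\frac{2C\sin\varphi\cos\varphi}{F}\Big)'+\frac{4mh\sin^2\varphi}{F^2}.$$
Since $dt=C\,d\varphi/f^2$, the integral of this expression over $[0,\theta]$ is $T$. Substitute $z=\sin\varphi/g$, for which $dz=h\,d\varphi/g^2$ and $F=g^2(1-2Hz^2)$. This gives
$$T=2PQ+4m\int_0^{Q/N}\frac{z^2\,dz}{(1-2Hz^2)^2}.$$
The path lies in the circle $\mathbb R\cup\{\infty\}$ and avoids the poles of the differential. Its endpoints therefore determine the integral up to integer multiples of at most one period. This proves part 1 for $\kappa=0$. ∎

### 4.2. The actions

Hamilton observed in the flat Kepler problem that the actions share Lambert's property, and [2] extends this to the other five problems. Our formulas give this as well.

**Corollary.** *The Theorem also holds with $T$ replaced by the Maupertuis action $w=\int_0^T|v|^2dt$ or by the Lagrangian action $w-HT$.*

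*Proof.* It suffices to treat $w$.

In the Kepler problem with $C\ne0$ we have $w=2HT+m(\tau_k+\tau_{-k})$, and every term takes only countably many values. If $C=0$, the data allow only countably many pairs consisting of a motion $r(t)$ and a time $T$, and such a pair determines $w$.

In the flat Hooke problem, $w=HT+\frac12[x\cdot\dot x]_0^T$. By (9), the bracket equals $(c\Sigma-2\Pi)/s$ if $s\ne0$, and it vanishes if $s=0$.

In the curved Hooke problem, $\kappa w=\omega^2T-m\int_0^T dt/\operatorname{cs}^2r$. Regard $c$, $s$ and $\Pi$ as functions of the final time $t$, and put $\gamma=c-\kappa\Pi$. Equation (11) gives $\gamma^2+ms^2=\operatorname{cs}^2r_A\operatorname{cs}^2r$. Both $\gamma$ and $s$ solve $\ddot y=-\omega^2y$, so their Wronskian is constant: $\gamma\dot s-s\dot\gamma=\operatorname{cs}^2r_A$. With $z=s/\gamma$ we get
$$\int_0^T\frac{dt}{\operatorname{cs}^2r}=\int_0^{s(T)/\gamma(T)}\frac{dz}{1+mz^2}.$$
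The data and $T$ determine the upper limit. As in §4.1, they leave only countably many values for the integral. ∎
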